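\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}
\title[A short proof of the characterisation of toric varieties]{A short proof of the
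geometric characterisation of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof, without the minimal model program, of the
characterisation of toric varieties conjectured by Shokurov and proved by Brown,
M\textsuperscript{c}Kernan, Svaldi and Zong.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{s_introduction}

A toric variety is defined by a group action, but one often meets the variety with no
action in sight.  Shokurov \cite{Shokurov00} proposed that the action can be detected by
counting divisors.  The count goes as follows:

\begin{definition}[\cite{BMSZ18}]\label{d_complexity} Suppose that $(X,\Delta)$ is a log
pair, with $X$ proper of dimension $n$.  A \textbf{decomposition} of $\Delta$ consists of
non-zero integral divisors $S_1,\dots,S_l\geq 0$ and real numbers $a_1,\dots,a_l\geq 0$
such that $\sum a_iS_i\leq \Delta$.  Its \textbf{complexity} is
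\[
c=n+r-d,
\]
where $d=\sum a_i$ and $r$ is the rank of the group generated by the $S_i$ modulo
algebraic equivalence.
\end{definition}

Our aim is a direct proof of the main theorem of \cite{BMSZ18}:

\begin{theorem}\label{t_toric} Suppose that $(X,\Delta)$ is log canonical, $X$ is proper
and $-(K_X+\Delta)$ is nef.

If $\Delta$ has a decomposition $\sum a_iS_i$ of complexity $c<1$ then there is a toric
pair $(X,D)$ such that $D\geq\lfloor\Delta\rfloor$ and at most $\lfloor 2c\rfloor$
components of $D$ are missing from the list $S_1,\dots,S_l$.
\end{theorem}

This statement contains one correction.  The arXiv version of \cite[1.2]{BMSZ18} asserts
that $D$ contains every component of $\Delta$ of coefficient greater than $1/2$.  That is
false, already on $\mathbb{P}^1$, and it remains false if $1/2$ is replaced by any constant
less than one, see \eqref{e_half}.  The round down is what appears in Shokurov's conjecture.
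For components of coefficient less than one we prove a sharp substitute:

\begin{theorem}\label{t_refined} In the situation of \eqref{t_toric}, let $B_1,\dots,B_b$
be distinct components of $\Delta$, with coefficients $\delta_1,\dots,\delta_b$, and put
$\epsilon=\sum(1-\delta_j)$.

If $c+\epsilon<1$ then there is a toric pair $(X,D)$ such that $D\geq\sum B_j$ and at most
$\lfloor 2c+\epsilon\rfloor$ components of $D$ are missing from the list $S_1,\dots,S_l$.
\end{theorem}

Along the way we recover, cf.\ \cite[1.3, 1.4]{BMSZ18}:

\begin{corollary}\label{c_span} Suppose that $(X,\Delta)$ is log canonical, $X$ is proper
and $-(K_X+\Delta)$ is nef.

Then every decomposition $\sum a_iS_i$ has complexity $c\geq 0$, and if $c<1$ then the
$S_i$ generate the class group of $X$.
\end{corollary}

Special cases of \eqref{t_toric} were proved for surfaces in \cite{KM99} and
\cite{Shokurov00}, for threefolds in \cite{Prokhorov01} and for log smooth Calabi-Yau pairs
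in \cite{Yao13}.  The proof in \cite{BMSZ18} develops an idea of Cheltsov.  When $X$ is a
Mori dream space, the spectrum of the Cox ring carries a log canonical pair, by
\cite{Brown13}, \cite{GOST15} and \cite{KO15}, and an argument based on
\cite[18.22]{Kollaretal} shows that it is smooth.  Most of the work lies in reaching this
situation.  One constructs a divisorially log terminal model, contracts it to a Mori dream
space by induction on the dimension, shows that the $S_i$ span the class group by a second
induction, and lifts the toric structure back by a third.  Each of these steps runs the
MMP.  The relative version in \cite{MS21} follows the same route in the projective case.
\cite{Zhu25} and \cite{Zhu26} study the reduced part of the boundary of a Calabi-Yau pair
using the quasi-Albanese morphism, together with the MMP.

Here is the example which forces the correction:

\begin{example}\label{e_half} Let $S_1,\dots,S_{n+2}$ be general hyperplanes in
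$X=\mathbb{P}^n$ and let
\[
\Delta=\frac{n+1}{n+2}\sum S_i.
\]
Then $(X,\Delta)$ is kawamata log terminal, $K_X+\Delta\sim_{\mathbb{Q}}0$ and $c=0$.  All
$n+2$ coefficients exceed $1/2$, and they approach one as $n$ grows, but a toric boundary
on $\mathbb{P}^n$ has only $n+1$ components.  Taking $B_j=S_j$ for all $j$ gives
$c+\epsilon=1$, so the inequality in \eqref{t_refined} has to be strict.
\end{example}

We now describe the proof.  As in \cite{BMSZ18}, the goal is to show that the Cox ring is a
polynomial ring.  Our model is a local argument.  Let $(R,\fm)$ be a kawamata log terminal
singularity of dimension $N$ such that the log canonical threshold of $\fm$ exceeds $N-1$.
The multiplier ideal $\cJ(\fm^{N-1})$ is then trivial.  If $f_1,\dots,f_N$ generate a
reduction of $\fm$, Skoda's division theorem gives
\[
\fm\subset\cJ(\fm^N)\subset\langle f_1,\dots,f_N\rangle,
\]
and so $R$ is regular.  This is the characteristic zero form of an argument of Takagi and
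Watanabe \cite[2.6, 2.7]{TW04}.  The algebraic proof of Skoda's theorem \cite{Skoda72},
which we follow, is due to Lipman \cite{Lipman94} and Ein and Lazarsfeld \cite{EL99}; see
\cite{LLS08} for singular varieties.

The local argument ends with a bound on the number of generators of $\fm$.  So one may hope
to use it to prove that the Cox ring is finitely generated, rather than having to know this
in advance.  (Siu \cite{Siu08} uses Skoda's theorem for a similar purpose for canonical
rings.)  The new point is that this works on $X$ itself.  In \S\ref{s_division} we define
multiplier ideals in the Cox ring $R$, using valuations which are non-negative on larger
and larger finite subsets of $R$.  Skoda's theorem holds for these ideals because
$-(K_X+\Delta)$ is nef, and the threshold of $\fm$ is at least $d$ because $(X,\Delta)$ is
log canonical.

The rest is graded algebra, see \S\ref{s_polynomial}.  We do not know at first that the
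multiplier ideal $I$ of $R$ itself is trivial.  But a non-constant element of $I$ can be
divided to produce an element of $I$ of smaller degree, so that $1\in I$.  Dividing once
more bounds the number of generators, and the exactness of the Koszul complex shows that
the $S_i$ generate the class group.  In \S\ref{s_coordinates} we find $D$ using two
weighted blow ups.

There is no use of the MMP and no induction on the dimension.  The main tools are
resolution of singularities and Kawamata-Viehweg vanishing.  To pass from algebraic to
linear equivalence we also use a standard fact about sheaves on abelian varieties.  On a
first reading one may assume that $X$ is projective with finitely generated class group, in
which case \eqref{l_degree} is obvious and the Albanese variety below is a point.

\makeatletter
\renewcommand{\thetheorem}{\thesubsection.\arabic{theorem}}
\@addtoreset{theorem}{subsection}
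\makeatother

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic zero.  Throughout, $X$ is a
normal proper variety of dimension $n$.

\subsection{Notation and Conventions}

Our terminology is that of \cite{KM98}, with real coefficients allowed.  We write
$a(\nu,X,\Delta)$ for the log discrepancy of a divisorial valuation $\nu$, $\Cl(X)$ for the
class group, and $(f)$ for the divisor of a rational function or top form.  A
\textit{toric pair} is a toric variety together with the sum of its invariant prime
divisors.  For a finite set $V$ of rational functions, $\nu(V)=\min_{f\in V}\nu(f)$.

The minimum of finitely many integral divisors $G_j$ on a smooth variety is taken
coefficient by coefficient.  We say that the $G_j$ are \textit{resolved} if the divisors
$G_j-\min_iG_i$ have no common point, in which case $\nu(\min G_j)=\min\nu(G_j)$ for all
$\nu$.  This holds after pulling back to any log resolution of the fractional ideal
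$\sum\cO(-G_j)$.

\subsection{Birational Geometry}
\label{s_birational}

We quote two theorems.

\begin{theorem}[Kawamata-Viehweg, see {\cite[\S 3.2]{Fujino17}}]\label{t_kv} Let
$f\colon W\to Z$ be a morphism of projective varieties, with $W$ smooth.  Let $L$ be a big
and nef $\mathbb{R}$-divisor on $W$ whose fractional part has simple normal crossings
support.

Then the higher cohomology groups and the higher direct images of
$\cO_W(K_W+\lceil L\rceil)$ vanish.
\end{theorem}

\begin{theorem}[{\cite[2.13]{PP03}}]\label{t_pp} Let $\cF$ be a coherent sheaf on an
abelian variety $A$ such that $H^i(A,\cF\otimes P)=0$ for all $i>0$ and $P\in\Pic^0(A)$.

Then the evaluation map
$\bigoplus_{P\in\Pic^0(A)} H^0(A,\cF\otimes P)\otimes P^{-1}\to\cF$ is surjective.
\end{theorem}

By Chow's lemma there is a smooth quasi-projective open subset $U\subset X$ whose
complement has codimension at least two.  By the blow up form of Chow's lemma
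\cite[5.1.4, 5.7.14]{RG71} and resolution of singularities, there is a blow up
$\pi\colon Y\to X$, with centre disjoint from $U$, such that $Y$ is smooth and projective.
We fix $U$ and $\pi$.  Note that $\Cl(X)=\Pic(U)$ is the quotient of $\Pic(Y)$ by the
exceptional divisors.

\begin{lemma}\label{l_degree} There is a homomorphism $\deg\colon\Cl(X)\to\mathbb{Z}$ which
is positive on every prime divisor.
\end{lemma}
\begin{proof} As $\pi$ is a blow up, there are positive multiples $E_i$ of the exceptional
prime divisors such that $-\sum E_i$ is $\pi$-ample.  Let $C_j$ be the class of a general
complete intersection curve in a general fibre of the support of $E_j$ over its image.
These curves sweep out a dense subset of $E_j$, so $C_j$ is non-negative on every other
prime divisor.  Thus the numbers $b_{ij}=-E_i\cdot C_j$ satisfy $b_{ij}\leq 0$ for
$i\neq j$ and $\sum_ib_{ij}>0$.

If $\sum_jb_{ij}c_j\geq 0$ for all $i$ then all $c_j\geq 0$.  Indeed, if
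$J=\{\,j\mid c_j<0\,\}$ were non-empty then in $\sum_jc_j\sum_{i\in J}b_{ij}$ the terms with
$j\in J$ would be negative and the others at most zero.  In particular $(b_{ij})$ is
invertible.  So if $H$ is ample on $Y$, there are rational numbers $c_j\geq 0$ such that
\[
C=H^{n-1}+\sum c_jC_j
\]
is zero on every $E_i$.  It is positive on every non-exceptional prime divisor, and
intersection with a multiple of $C$ defines $\deg$.
\end{proof}

\subsection{Cox Rings}
\label{s_cox}

The classes in $\Cl(X)$ which are algebraically equivalent to zero form the image
$\Cl^0(X)$ of $\Pic^0(Y)$, cf.\ \cite[\S 10.3]{Fulton98}.  This group is divisible, so it is
killed by $\deg$ and it has a complement,
\[
\Cl(X)=\Cl^0(X)\oplus\Gamma.
\]
As a quotient of the N\'eron-Severi group of $Y$, the group $\Gamma$ is finitely generated.
Let $\rho$ be its rank.

We recall the torsor attached to $\Gamma$, cf.\ \cite[Chapter 1]{ADHL15}.  Write $\Gamma$ as
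a sum of cyclic groups and represent the generators by line bundles on $U$.  Those of
finite order define cyclic \'etale covers of $U$, with fibre product $U_1$, and the others
define $\rho$ principal $\mathbb{G}_m$-bundles.  Let $q\colon\hat U\to U$ be the fibre
product of $U_1$ and these bundles, so that
\[
q_*\cO_{\hat U}=\bigoplus_{\gamma\in\Gamma}\cO_U(\gamma).
\]
The grading comes from an action of $\Gamma^\vee=\Hom(\Gamma,k^*)$.  We call a rational
section of $\cO_U(\gamma)$ \textit{homogeneous}, of \textit{class} $\gamma$ and
\textit{degree} $\deg\gamma$.  If it is non-zero, its divisor on $\hat U$ is $q^*G$ for a
divisor $G$ of class $\gamma$.  Every such $G$ arises in this way, from a function which is
unique up to a scalar.

By \eqref{l_degree} the ring $\cO(\hat U)$ is non-negatively graded by degree, with $k$ in
degree zero.  It therefore has no non-trivial idempotents, and so the smooth scheme
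$\hat U$ is a variety.  Let $F$ be its function field.  After twisting by $\Pic^0(Y)$, an
ample line bundle on $Y$ has class in $\Gamma$, and then its pullback to $\hat U$ is both
ample and trivial.  Hence $\hat U$ is quasi-affine.

If $\Gamma=\Cl(X)$ then $\cO(\hat U)$ is the \textit{Cox ring} $\Cox(X)$.  In general we
enlarge $\cO(\hat U)$ to take account of $\Cl^0(X)$.  Let $\alpha\colon Y\to A$ be the
Albanese morphism, let $\eta$ be the generic point of $\alpha(Y)$ and let
$\KK=k(\eta)\subset k(X)$.  We also write $\alpha$ for the induced morphism from any variety
over $Y$.  Let $\cP$ be the group of algebraically trivial divisors on $A$ whose support
does not contain $\eta$.  It surjects onto $\Pic^0(A)=\Pic^0(Y)$.  Put
\[
R=\sum_{P\in\cP}H^0(\hat U,\cO_{\hat U}(\alpha^*P))\subset F.
\]
This is a $\Gamma$-graded ring.  It contains $\KK$, since a non-zero element of $\KK$ lifts
to a unit of $\cO_{A,\eta}$, whose divisor belongs to $\cP$.  By \eqref{l_degree} it has no
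elements of negative degree.  Let $\fm$ be the ideal spanned by the homogeneous elements of
positive degree.  If $A$ is a point then $\KK=k$ and $R=\Cox(X)$.

\subsection{Toric Geometry}

The next result is well known for projective varieties, cf.\ \cite[2.10]{HK00}.  As $X$ is
only proper we give a proof, using vector fields as in \cite{Winkelmann04}.

\begin{lemma}\label{l_toric} Suppose that $\Gamma=\Cl(X)$ and that $\Cox(X)$ is a
polynomial ring in homogeneous elements $x_1,\dots,x_N$.

Then the corresponding divisors $D_1,\dots,D_N$ on $X$ are distinct prime divisors and
$(X,D=\sum D_j)$ is a toric pair.
\end{lemma}
\begin{proof} The first assertion holds as the $x_j$ are irreducible and no two are
proportional.  Let $M$ be the group of Laurent monomials in the $x_j$ of class zero.  A
rational function on $X$ is a ratio of two polynomials of the same class, so $M$ generates
$k(X)$.  Thus we have a birational morphism to a torus,
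\[
\chi\colon X\setminus D\to T=\Spec k[M].
\]

Let $\mathbf{G}$ be the identity component of the group of automorphisms of $X$ which
preserve each $D_j$.  It is an algebraic group, whose Lie algebra consists of the
derivations of $\cO_X$ preserving the ideal of each $D_j$, see \cite{MO67}.  The vector
fields $x_j\partial/\partial x_j$ on $\hat U$ preserve the grading, so they descend to $U$.
As $X$ is normal they extend to such derivations of $\cO_X$.  They span the Lie algebra of
$T$, and so $\dim\mathbf{G}\geq n$.

An element of $\mathbf{G}$ preserves the divisor of each monomial in $M$, and so it
multiplies the monomial by a scalar.  This defines a homomorphism $\mathbf{G}\to T$ for
which $\chi$ is equivariant.  It is injective as $\chi$ is birational, and so it is an
isomorphism.  Finally $\chi$ is an isomorphism over a non-empty open subset of $T$, and
hence, by translation, over all of $T$.
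\end{proof}

\makeatletter
\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}
\makeatother

\section{Division in the Cox ring}
\label{s_division}

From now on $(X,\Delta)$ is log canonical, $-(K_X+\Delta)$ is nef and
$\sum_{i=1}^la_iS_i$ is a decomposition of $\Delta$, with $l\geq 1$.  In the notation of
\S\ref{s_cox}, pick $P_i\in\cP$ and homogeneous elements $s_i\in\fm$ such that
\[
(s_i)+\alpha^*P_i=q^*S_i\qquad\text{on $\hat U$.}
\]

\begin{theorem}\label{t_division} There is a non-zero homogeneous ideal $I\subset R$ with
the following properties.

Let $V\subset\fm\setminus\{0\}$ be a finite set such that $s_1,\dots,s_l\in VR$.  Let $m$ be
the transcendence degree of $\KK[V]$ over $\KK$ and let $\fn\subset\KK[V]$ be the ideal
generated by $V$.
\begin{enumerate}
\item We have $d\leq m$.
\item If $m<d+1$ then there are $f_1,\dots,f_m\in\fn$ such that
\[
h\in f_1I+\dots+f_mI+\fn h\qquad\text{for every $h\in V\cap I$.}
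\]
\item If $V$ has fewer than $d+1$ elements then the Koszul complex of $V$ with coefficients
in $I$ has no homology in positive degrees.
\end{enumerate}
\end{theorem}

A \textit{model} is a smooth projective variety $W$ with function field $F$ such that the
map to $Y$ is a morphism and every prime divisor of $\hat U$ appears as a divisor on $W$.
Any sufficiently high resolution of a compactification of $\hat U$ is a model.  Let
$p\colon W\to X$ be the induced morphism.

Write $K_X=(\omega)$ for a rational $n$-form $\omega$.  Choose rational trivialisations of
the $\mathbb{G}_m$-bundles defining $\hat U$, with fibre coordinates $t_1,\dots,t_\rho$.  On
every variety with function field $F$ we take the canonical divisor to be the divisor of
\[
\Omega=\omega\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_\rho}{t_\rho}.
\]

\begin{lemma}\label{l_canonical} We have $K_{\hat U}=q^*K_X$.  On every model $W$ the
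coefficients of $K_W-p^*(K_X+\Delta)$ are at least $-1$.
\end{lemma}
\begin{proof} The form $\Omega$ is unchanged if $t_j$ is multiplied by an element of
$k(X)^*$.  So near any point of $U$ we may assume that the trivialisations are regular, and
the first assertion follows as $U_1\to U$ is \'etale.

The normalisation $X_1$ of $X$ in $U_1$ is \'etale over $X$ in codimension one, so the
pullback $(X_1,\Delta_1)$ of $(X,\Delta)$ is log canonical \cite[5.20]{KM98}.  So is the
product of $(X_1,\Delta_1)$ with $\rho$ copies of $(\mathbb{P}^1,0+\infty)$.  The
coordinates $t_j$ identify the function field of this product with $F$, and its log
canonical divisor is the pullback of $K_X+\Delta$.  The coefficients in question are its
discrepancies.
\end{proof}

On each model $W$ put
\[
L=-p^*(K_X+\Delta)+\sum a_i\bigl((s_i)+\alpha^*P_i\bigr).
\]
This is nef, as the sum is numerically trivial, and it is compatible with pullback.  By
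\eqref{l_canonical},
\begin{equation}\label{e_upper}\tag{a}
K_W+L=q^*\Bigl(\sum a_iS_i-\Delta\Bigr)\leq 0
\end{equation}
along the prime divisors of $\hat U$.  If $\nu$ is the order of vanishing along a prime
divisor $E$ on a model $W$, put
\[
\lambda(\nu)=1+\mult_E(K_W+L).
\]
This depends only on $\nu$.  We call $E$ and $\nu$ \textit{horizontal} if $E$ dominates
$\alpha(Y)$.  In this case $\nu$ is trivial on $\KK$ and $\nu(\alpha^*P)=0$ for $P\in\cP$,
so \eqref{l_canonical} gives
\begin{equation}\label{e_lower}\tag{b}
\lambda(\nu)\geq\sum a_i\nu(s_i).
\end{equation}

A \textit{test set} is a finite set $\Sigma\subset F^*$ such that each $g\in\Sigma$ is a
section of $\cO_{\hat U}(\alpha^*P_g)$ for some $P_g\in\cP$, and such that
$\Sigma\cap\cO(\hat U)$ contains $1$ and a transcendence basis of $F$ over $k$.  We take
$P_g=0$ when $g\in\cO(\hat U)$.  Test sets exist as $\hat U$ is quasi-affine, and they are
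closed under finite unions.  Every $h\in R$ is a sum of elements of a test set.  Hence, once
$\Sigma$ is large enough, $\nu(\Sigma)\geq 0$ implies $\nu(h)\geq 0$.

\begin{definition}\label{d_multiplier} Let $V\subset R\setminus\{0\}$ be finite and
non-empty and let $t\geq 0$ be an integer.  Let $\cJ_\Sigma(V^t)$ be the set of $h\in F$
such that
\[
\nu(h)+\lambda(\nu)>t\,\nu(V)
\]
for every horizontal $\nu$ with $\nu(\Sigma)\geq 0$.  The \textbf{multiplier ideal}
$\cJ(V^t)$ is the union of the $\cJ_\Sigma(V^t)$ over all test sets.  We put $I=\cJ(V^0)$,
which is independent of $V$.
\end{definition}

The sets $\cJ_\Sigma(V^t)$ increase with $\Sigma$.  By the remark before the definition,
$\cJ(V^t)$ is an $R$-module and it is contained in $I$.  We first compute it on a model.

\begin{lemma}\label{l_model} Given $\Sigma$ and $V$, there is a model $W$, on which $L$ has
simple normal crossings support, and there are integral divisors $H$ and $Z$ on $W$, such
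that
\begin{enumerate}
\item $H\geq 0$ is big and nef and contains no prime divisor of $\hat U$,
\item the elements of $V$ are global sections which generate $\cO_W(-Z)$, and
\item if $G_e=K_W+\lceil L\rceil+eH$ then, for all $t\geq 0$,
\[
\cJ_\Sigma(V^t)=\bigcup_{e\geq 1}\bigl(\alpha_*\cO_W(G_e-tZ)\bigr)_\eta.
\]
\end{enumerate}
\end{lemma}
\begin{proof} Pick $W$ so that $L$ has simple normal crossings support and both families of
divisors in
\[
H=-\min_{g\in\Sigma}\bigl((g)+\alpha^*P_g\bigr)\qquad\text{and}\qquad Z=\min_{f\in V}\,(f)
\]
are resolved.  This gives (2).  As $1\in\Sigma$, we have $H\geq 0$, with equality along the
prime divisors of $\hat U$.  The divisors $(g)+\alpha^*P_g+H\geq 0$ are numerically
equivalent to $H$ and have no common point, so $H$ is nef.  It is big as its sections
include $1$ and a transcendence basis.  This gives (1).

If $\nu$ is horizontal then $\nu(Z)=\nu(V)$ and $\nu(H)=-\nu(\Sigma)$, so that
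$\nu(\Sigma)\geq 0$ if and only if $\nu(H)=0$.  A function $h\neq 0$ belongs to the $e$th
stalk in (3) if and only if
\[
\Theta=(h)+G_e-tZ
\]
has non-negative coefficient along every horizontal prime divisor $E\subset W$.

Suppose that $h\in\cJ_\Sigma(V^t)$.  If $E$ is not a component of $H$ and $\nu$ is its
valuation, the coefficient is $\lceil\nu(h)+\lambda(\nu)-t\nu(V)-1\rceil\geq 0$.  Along the
components of $H$ it is non-negative for large $e$.

Conversely, suppose that $h$ belongs to the stalk.  If $\nu$ is horizontal and $\nu(H)=0$
then
\[
\nu(h)+\lambda(\nu)-t\nu(V)=\nu(\Theta)+a(\nu,W,\lceil L\rceil-L).
\]
This is positive, since $\Theta\geq 0$ near the generic point of the centre of $\nu$ and
$(W,\lceil L\rceil-L)$ is kawamata log terminal.
\end{proof}

\begin{lemma}\label{l_ideal} $I$ is a non-zero homogeneous ideal of $R$.
\end{lemma}
\begin{proof} We use the notation of \eqref{l_model}.  As $H$ is big, $G_e$ has a non-zero
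section for large $e$, and so $I\neq 0$.

Let $\cF=\alpha_*\cO_W(G_e)$, where $e\geq 1$.  If $P\in\cP$ then $L+eH+\alpha^*P$ is big
and nef, so \eqref{t_kv} gives
\[
H^i(A,\cF(P))=H^i(W,\cO_W(G_e+\alpha^*P))=0\qquad\text{for $i>0$.}
\]
By \eqref{t_pp}, $\cF_\eta$ is spanned over $\KK$ by the spaces
$H^0(W,\cO_W(G_e+\alpha^*P))$.  These lie in $R$, since $G_e\leq 0$ along the prime divisors
of $\hat U$ by \eqref{e_upper}.  Thus $I\subset R$.

The group $\Gamma^\vee$ fixes $k(X)$ and $\Omega$, rescales the $s_i$ and permutes the test
sets.  It therefore preserves $\lambda$ and $I$, so that $I$ is homogeneous.
\end{proof}

\begin{lemma}[Skoda complex]\label{l_skoda} If $V\subset R\setminus\{0\}$ has $m\geq 1$
elements then the Koszul differentials of $V$ define an exact sequence
\[
0\to\cJ(V^0)\to\dots\to\cJ(V^{m-i})^{\oplus\binom mi}\to\dots\to
\cJ(V^{m-1})^{\oplus m}\to\cJ(V^m)\to 0.
\]
\end{lemma}
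\begin{proof} Fix $\Sigma$ and apply \eqref{l_model}.  As $V$ generates $\cO_W(-Z)$, the
Koszul complex
\[
0\to\cO_W(G_e)\to\dots\to\cO_W(G_e-(m-1)Z)^{\oplus m}\to\cO_W(G_e-mZ)\to 0
\]
is exact.  For $e\geq 1$ and $t\geq 0$ the divisor $L+eH-tZ$ is big and nef.  So by
\eqref{t_kv} no term has higher direct images under $\alpha$, and the complex stays exact
after applying $\alpha_*$.  Now take the stalk at $\eta$, the union over $e$ and then the
union over $\Sigma$.
\end{proof}

\begin{proof}[Proof of \eqref{t_division}] By \eqref{l_ideal} it remains to check (1--3).
Let $h\in I$.  If $\Sigma$ is large enough then every horizontal $\nu$ with
$\nu(\Sigma)\geq 0$ satisfies
\[
\nu(h)+\lambda(\nu)>0,\qquad\nu(h)\geq 0\qquad\text{and}\qquad\nu(s_i)\geq\nu(V)\geq 0.
\]
By \eqref{e_lower}, the positive number $\nu(h)+\lambda(\nu)$ is at least $d\,\nu(V)$, and
it is at least $(d+1)\nu(V)$ if $h\in V$.  Therefore
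\begin{equation}\label{e_threshold}\tag{c}
\cJ(V^t)=I\ \text{ if $t<d$}\qquad\text{and}\qquad V\cap I\subset\cJ(V^t)\ \text{ if $t<d+1$.}
\end{equation}
The first of these, together with \eqref{l_skoda}, gives (3).

As $\fn\subset\fm$, the ideal $\fn$ is proper.  So it is maximal, with residue field $\KK$,
and $\KK[V]_\fn$ has dimension $m\geq 1$.  The maximal ideal of a Noetherian local ring with
infinite residue field has a reduction generated by a system of parameters \cite{NR54}.
After clearing denominators this says that there are a set
$V'=\{f_1,\dots,f_m\}\subset\fn\setminus\{0\}$, an element $u\in 1+\fn$ and an integer
$j\geq 0$ such that
\[
u\,\fn^{j+1}\subset\langle f_1,\dots,f_m\rangle\,\fn^j.
\]
Thus $\nu(u)+\nu(V)\geq\nu(V')$ for every horizontal $\nu$ with $\nu(V)\geq 0$.  If
$h\in\cJ(V^m)$ it follows that $u^mh\in\cJ(V'^m)$, and this is contained in $\sum f_iI$ by
\eqref{l_skoda}.  Hence
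\[
h\in f_1I+\dots+f_mI+\fn h\qquad\text{for every $h\in\cJ(V^m)$.}
\]
Together with \eqref{e_threshold} this gives (2).  If $m<d$ it gives $I\subset\fm I$, which
is impossible for a non-zero homogeneous element of $I$ of least degree.  This gives (1).
\end{proof}

\section{The Cox ring is a polynomial ring}
\label{s_polynomial}

\begin{theorem}\label{t_polynomial} We have $c\geq\dim\alpha(Y)$.

If $c<1$ then $S_1,\dots,S_l$ generate $\Cl(X)$ and $R=\Cox(X)$ is a polynomial ring in
$N=n+r$ homogeneous variables.
\end{theorem}
\begin{proof} Let $\Lambda\subset\Gamma$ be the subgroup generated by the classes of the
$s_i$.  It has rank $r$, and we may assume that the classes of $s_1,\dots,s_r$ are
independent.

\medskip\noindent\textit{Step 1: the Albanese variety.}  Let $F_0\subset k(X)$ be the field
generated over $\KK$ by the Laurent monomials of class zero in $s_1,\dots,s_l$.  Each $s_i$
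has a power in $F_0(s_1,\dots,s_r)$.  So (1) of \eqref{t_division}, applied to
$V=\{s_1,\dots,s_l\}$, gives
\[
d\leq\trdeg_\KK\KK[V]\leq r+\trdeg_\KK F_0\leq r+n-\dim\alpha(Y).
\]
This is the first assertion.

From now on suppose that $c<1$, that is, $d>N-1$.  Then the three integers above all equal
$N$.  In particular $A$ is a point, $\KK=k$, $\Gamma=\Cl(X)$ and $R=\Cox(X)$.

Moreover there are $n$ algebraically independent functions on $X$ with poles only along
$\sum S_i$.  The sum $Q$ of their polar divisors on $Y$ is big.  By Kodaira's lemma, for any
divisor $G$ on $Y$ some $jQ-G$ is linearly equivalent to an effective divisor.  As $\pi_*Q$
is at most a multiple of $\sum S_i$, it follows that
\begin{equation}\label{e_coset}\tag{d}
\text{every coset of $\Lambda$ in $\Cl(X)$ contains an effective class.}
\end{equation}

\medskip\noindent\textit{Step 2: the ideal $I$ is trivial.}  Put
$R'=\bigoplus_{\gamma\in\Lambda}R_\gamma$, $\fm'=\fm\cap R'$ and $I'=I\cap R'$.  By
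\eqref{e_coset}, $I'\neq 0$.  The ring $R'$ contains the $s_i$ and is algebraic over
$k(X)(s_1,\dots,s_r)$, so its transcendence degree is $N<d+1$.

Let $V\subset\fm'\setminus\{0\}$ be any finite set containing the $s_i$.  Apply (2) of
\eqref{t_division}, followed by the projection $R\to R'$, which is $R'$-linear and sends $I$
to $I'$.  We get $f_1,\dots,f_N\in\fm'$ such that
\begin{equation}\label{e_divide}\tag{e}
h\in f_1I'+\dots+f_NI'+\fm'h\qquad\text{for every $h\in V\cap I'$.}
\end{equation}
Let $h$ be a non-zero homogeneous element of $I'$ of least degree.  If $h\in\fm'$ then we
may include $h$ in $V$ and conclude that $h\in\fm'I'$, which is impossible.  So $h$ is a
constant and $I=R$.

\medskip\noindent\textit{Step 3: $R'$ is a polynomial ring.}  As $I'=R'$, \eqref{e_divide}
says that every finite subset of $\fm'/\fm'^2$ lies in a subspace of dimension at most $N$.
Hence $\dim\fm'/\fm'^2\leq N$.  By induction on the degree, homogeneous lifts of a basis
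generate $R'$ as a $k$-algebra.  As the transcendence degree is $N$, it follows that
$R'=k[x_1,\dots,x_N]$ is a polynomial ring, with $x_j\in\fm'$ homogeneous.

\medskip\noindent\textit{Step 4: $R=R'$.}  By (3) of \eqref{t_division}, applied to
$V=\{x_1,\dots,x_N\}$, we have
\[
\Tor_1^{R'}(k,R)=0.
\]
Let $\gamma$ be the class of the pushforward of a very ample divisor on $Y$, and let $M$ be
the sum of the graded pieces of $R$ with class in $\gamma+\Lambda$.  This is a direct summand
of the $R'$-module $R$, so $\Tor_1^{R'}(k,M)=0$.  As its degrees are bounded below, the
graded Nakayama lemma shows that $M$ is free, with a homogeneous basis.  By \eqref{e_coset}
there is a non-zero element of $R$ with class in $-\gamma+\Lambda$, and multiplication by it
embeds $M$ in $R'$.  Thus $M$ is generated by one homogeneous element $g$.

Now $g$ divides every element of $R_\gamma$, whilst the linear system $|\gamma|$ has no fixed
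component.  So the divisor of $g$ is zero, and hence so is its class.  It follows that
$\gamma\in\Lambda$.  As such classes generate $\Cl(X)$, we have $\Lambda=\Cl(X)$ and $R=R'$.
\end{proof}

\section{Choosing coordinates}
\label{s_coordinates}

In this section $c<1$, so that $\Spec R=\mathbb{A}^N$ and $d=N-c$.  Any $N$ homogeneous
elements of $\fm$ which give a basis of $\fm/\fm^2$ generate $R$, and we call them
\textit{coordinates}.

\begin{proposition}\label{p_coordinates} Let $B_1,\dots,B_b$ and $\epsilon$ be as in
\eqref{t_refined}.

If $c+\epsilon<1$ then there are coordinates whose divisors include $B_1,\dots,B_b$, such
that at most $2c+\epsilon$ of these $N$ divisors are missing from the list $S_1,\dots,S_l$.
\end{proposition}

A prime divisor on $X$ is cut out by a homogeneous element of $R$, which defines a divisor on
$\mathbb{A}^N$.  Extending linearly, we attach to every $\mathbb{R}$-divisor $G$ on $X$ an
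$\mathbb{R}$-divisor $\hat G$ on $\mathbb{A}^N$.  We need an easy analogue of the main result
of \cite{KO15}:

\begin{lemma}\label{l_lc} $(\mathbb{A}^N,\hat\Delta)$ is log canonical.
\end{lemma}
\begin{proof} As $\hat U$ is quasi-affine it is an open subset of $\mathbb{A}^N$.  The
complement contains no hypersurface, since the units of $R=\cO(\hat U)$ are constant.  Let
$W$ be any model which dominates $\mathbb{P}^N$ and let $\mu\colon W^\circ\to\mathbb{A}^N$ be
the part over $\mathbb{A}^N$.  By \eqref{l_canonical} the divisor
\[
\Theta=p^*(K_X+\Delta)-\mu^*(K_{\mathbb{A}^N}+\hat\Delta)
\]
on $W^\circ$ is $\mu$-exceptional.  As $-\Theta$ is $\mu$-nef, $\Theta\geq 0$ by the
negativity lemma \cite[3.39]{KM98}.  So
\[
K_{W^\circ}-\mu^*(K_{\mathbb{A}^N}+\hat\Delta)\geq K_{W^\circ}-p^*(K_X+\Delta),
\]
and the coefficients on the right are at least $-1$ by \eqref{l_canonical}.
\end{proof}

\begin{proof}[Proof of \eqref{p_coordinates}] Given coordinates, assign weight two to $e$ of
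them and weight one to the rest.  Let $w(G)$ be the weighted multiplicity of $\hat G$ at the
origin.  Applying \eqref{l_lc} to the weighted blow up gives
\begin{equation}\label{e_weight}\tag{f}
w(\Delta)\leq N+e.
\end{equation}
Every non-zero integral divisor $G\geq 0$ has $w(G)\geq 1$.  It has $w(G)\geq 2$ if the
linear part of its equation involves only the coordinates of weight two.

Let $y_j\in\fm$ be the equation of $B_j$.  We first check that $y_1,\dots,y_b$ are
independent in $\fm/\fm^2$.  If not, let $y_j$ be the first which lies in the span of its
predecessors.  Extend $y_1,\dots,y_{j-1}$ to coordinates and give weight two to these $j-1$
elements.  Then $w(B_i)\geq 2$ for $i\leq j$.  As the coefficients of $\Delta$ sum to at
least $d$,
\[
N+j-1\geq w(\Delta)\geq d+\delta_1+\dots+\delta_j\geq N-c+j-\epsilon.
\]
This contradicts $c+\epsilon<1$.

Now extend $y_1,\dots,y_b$, using some of the $s_i$, to a basis for the span of all the $y_j$
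and $s_i$ in $\fm/\fm^2$, and give these elements weight two.  Complete them to coordinates
using $e_1$ further elements, of weight one.  Then $w(B_j)=2$ and $w(S_i)\geq 2$ for all $i$
and $j$.

Suppose that exactly $e_2$ of the $B_j$ are missing from the list $S_1,\dots,S_l$, and let
$\beta(G)$ be the sum of their coefficients in $G$.  If $G\geq 0$ then $w(G)\geq 2\beta(G)$.
We claim that
\[
w(S_i)\geq 2+\beta(S_i).
\]
This follows from what we have said unless $\beta(S_i)=1$.  In that case $S_i$ contains one
of the missing $B_j$ and is not equal to it, so $w(S_i)\geq 3$.  Adding the contribution of
$\Delta-\sum a_iS_i\geq 0$ and using \eqref{e_weight}, we get
\[
2N-e_1\geq w(\Delta)\geq 2d+\beta(\Delta)\geq 2N-2c+e_2-\epsilon.
\]
Thus $e_1+e_2\leq 2c+\epsilon$, as required.
\end{proof}

\section{Proofs}
\label{s_proofs}

The empty decomposition has complexity $n$, which is less than one only if $X$ is a point.
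So we may assume that $l\geq 1$.

\begin{proof}[Proof of \eqref{t_refined}] By \eqref{t_polynomial} the Cox ring of $X$ is a
polynomial ring.  Choose coordinates as in \eqref{p_coordinates} and let $D$ be the sum of
their divisors.  By \eqref{l_toric} these divisors are the components of $D$ and $(X,D)$ is a
toric pair.
\end{proof}

\begin{proof}[Proof of \eqref{t_toric}] Apply \eqref{t_refined} to the components of
$\lfloor\Delta\rfloor$, for which $\epsilon=0$.
\end{proof}

\begin{proof}[Proof of \eqref{c_span}] Both assertions are contained in
\eqref{t_polynomial}.
\end{proof}

\end{document}
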